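# One derivation and one cone: short proofs for the homotopy theory of algebraic quantum field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Schenkel and Woike proved that chain complex valued algebraic quantum field theories form a model category. They also proved that fiberwise homotopy invariants of such a theory form a homotopy-coherent theory. We give short, self-contained proofs of both theorems. The first proof rests on a single derivation and uses no operads, transfer theorem or path objects. The second rests on the cone contraction of a simplex and does not assume the Berger–Fresse theorem. We also determine exactly over which ground rings the model structure exists.

## 1. Introduction

### 1.1. Statements

Let $k$ be a commutative ring. Complexes are unbounded, differentials have degree $-1$, and dg algebras are associative and unital.

An *orthogonal category* is a small category $\mathbf C$ with a symmetric relation $\perp$ on pairs of morphisms with a common target, such that $f_1\perp f_2$ implies $gf_1h_1\perp gf_2h_2$. A *theory* on $\mathbf C$ is a functor $A:\mathbf C\to\mathbf{dgAlg}(k)$ such that

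$$[f_1a_1,f_2a_2]=0\qquad\text{whenever } f_1\perp f_2 .$$

Here $fa$ means $A(f)(a)$, and the bracket is the graded commutator. Theories and natural transformations form a category $\mathbf{QFT}(\mathbf C)$.

The introduction of [BSW] calls one theorem its "main aim" and another its "main result". We prove both.

Call a morphism of theories a *weak equivalence* if its components are quasi-isomorphisms, and a *fibration* if they are degreewise surjective. Call it a *cofibration* if it has the left lifting property against acyclic fibrations.

**Theorem A** ([BSW, Theorem 3.10]). *If $k\supseteq\mathbb Q$, these classes make $\mathbf{QFT}(\mathbf C)$ a model category, for every orthogonal category $\mathbf C$.*

For the second theorem, let $F:\mathbf C^{\rm op}\to\mathbf{Grpd}$ be a presheaf of groupoids, and write $f^*=F(f)$. The Grothendieck construction $\mathbf C_F$ has objects $(c,x)$ with $x\in F(c)$. A morphism $(f,g):(c,x)\to(c',x')$ consists of $f:c\to c'$ and $g:x\to f^*x'$, and

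$$(f',g')(f,g)=(f'f,(f^*g')g).$$

Two morphisms of $\mathbf C_F$ with a common target are orthogonal if their images in $\mathbf C$ are.

Let $\mathcal O_{\mathbf C}$ be the quantum field theory operad of $\mathbf C$, and let $\mathcal E$ be the Barratt–Eccles operad. Both are defined in §3.1.

**Theorem B** ([BSW, Theorem 5.5]). *For every theory $A$ on $\mathbf C_F$, the complexes*

$$R(c)=\int_{x\in F(c)}\operatorname{Hom}\big(N_*(F(c)\downarrow x),\,A(c,x)\big),\qquad c\in\mathbf C,$$

*carry a canonical $\mathcal O_{\mathbf C}\otimes\mathcal E$-algebra structure, natural in $A$.*

Here $N_*$ denotes normalized chains on the nerve, and $\operatorname{Hom}$ is the hom complex. The complex $R(c)$ is the one denoted $\operatorname{hoRan}_\pi A(c)$ in [BSW]. Our proof of Theorem B works over every commutative ring.

Our method also gives the following complement.

**Theorem C.** *For an arbitrary commutative ring $k$, the classes in Theorem A form a model structure if and only if $k$ is a $\mathbb Q$-algebra or no morphism of $\mathbf C$ is orthogonal to itself.*

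For example, the model structure for theories on nonempty Lorentzian spacetimes, with $\perp$ given by causal disjointness, exists over $\mathbb Z$.

### 1.2. Previous proofs

**Theorem A.** The proof in [BSW] identifies theories with algebras over a colored operad [BSW2]. It then invokes Hinich's admissibility theorem [H1, H2], which is proved using $\Sigma$-splittings. Later accounts such as [BCS] follow this route. White and Yau [WY, §8.1] give another proof of admissibility over fields of characteristic zero.

The simplest earlier proof we know combines the transfer theorem with Quillen's path object argument [Q], using the path object $B\otimes k[t,dt]$. See Berger–Moerdijk [BM] for the method and Kaufmann–Ward [KW, §8] for this case.

**Theorem B.** The proof in [BSW] assumes the Berger–Fresse coaction of $\mathcal E$ on normalized chains [BF], which is built from the surjection operad, table reduction and interval cuts. It then writes down the operations, and leaves compatibility with the ends and the algebra axioms to omitted computations.

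Brumfiel and Morgan [BrM] construct the coaction by recursion with explicit contractions, and verify identities by uniqueness arguments. They attribute an earlier form of the construction to J. R. Smith. They treat all simplicial sets, using acyclic models and the surjection operad.

### 1.3. What is new

**For Theorem A**, the difficulty is to show that freely adjoining pairs $x,dx$ to a theory does not change its homology. The path object proof does this in four steps:

1. Construct the auxiliary theory $B\otimes k[t,dt]$.
2. Prove the Poincaré lemma for it.
3. Solve a lifting problem against $B\otimes k[t,dt]\to B\times B$.
4. Convert the lift into a statement about homology.

We observe that the classical Euler derivation proof of step 2 works directly on the theory of interest, because natural derivations preserve the commutation relations. The other three steps disappear. The remaining argument is Tate's procedure of killing cycles [T] and Quillen's retract argument, and we include both. Even the model structure on chain complexes is not used.

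**For Theorem B**, a slice of a groupoid has exactly one arrow between any two objects, so its chain complex can be coned off from any vertex. We run the Smith–Brumfiel–Morgan recursion and uniqueness argument directly on these complexes. Each coalgebra axiom then reduces to inspecting a first vertex. No model simplices, surjection operad or sign formulas are needed. The computations omitted in [BSW] are replaced by the observation that $R(c)$ is an equalizer of convolution algebras.

**Theorem C** is, to our knowledge, new. It contains the classical facts that the projective model structure exists for associative dg algebras over any ring, and fails for commutative ones in positive characteristic.

None of the results cited in this introduction is assumed in the proofs.

## 2. Proof of Theorem A

### 2.1. Generators and relations

For any functor $T:\mathbf C\to\mathbf{dgAlg}(k)$, let $\mathfrak r(t)\subseteq T(t)$ be the two-sided ideal generated by the commutators $[f_1a_1,f_2a_2]$, where $f_1\perp f_2$ have target $t$. Every graded derivation $\delta$ of $T$ that is natural in $t$ preserves $\mathfrak r$, because

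$$\delta[f_1a_1,f_2a_2]=[f_1\delta a_1,f_2a_2]+(-1)^{|\delta||a_1|}[f_1a_1,f_2\delta a_2].\tag{1}$$

In particular $d$ preserves $\mathfrak r$. So do the morphisms of $\mathbf C$, since $\perp$ is stable under postcomposition. Hence $T/\mathfrak r$ is the universal theory receiving a map from $T$.

Thus $\mathbf{QFT}(\mathbf C)$ is a full reflective subcategory of $\mathbf{dgAlg}(k)^{\mathbf C}$, and so has all small limits and colimits. Sequential colimits are computed objectwise on underlying complexes, since such a colimit of theories is again a theory.

Let $A$ be a theory. Take variables $x_\alpha$, each with a degree $n_\alpha$ and an object $c_\alpha$. We can adjoin them to $A$ in two ways.

**(a) With prescribed boundaries.** Let $z_\alpha\in A(c_\alpha)_{n_\alpha-1}$ be cycles. Form $T(t)$ by freely adjoining to $A(t)$ a noncommuting symbol $fx_\alpha$ of degree $n_\alpha$ for each $\alpha$ and each $f:c_\alpha\to t$. Put $g(fx_\alpha)=(gf)x_\alpha$ and $d(fx_\alpha)=fz_\alpha$. Define

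$$A\langle x_\alpha\mid dx_\alpha=z_\alpha\rangle=T/\mathfrak r .$$

To extend a map of theories $u:A\to X$ to this theory is to choose elements $\xi_\alpha\in X(c_\alpha)_{n_\alpha}$ with $d\xi_\alpha=uz_\alpha$.

**(b) With free boundaries.** Adjoin in the same way symbols $fx_\alpha$ and $fy_\alpha$, with $d(fx_\alpha)=fy_\alpha$ and $d(fy_\alpha)=0$. Define

$$A\langle x_\alpha,dx_\alpha\rangle=T/\mathfrak r .$$

To extend $u:A\to X$ to this theory is to choose arbitrary elements $\xi_\alpha\in X(c_\alpha)_{n_\alpha}$. Therefore $A\to A\langle x_\alpha,dx_\alpha\rangle$ has the left lifting property against all fibrations.

### 2.2. The derivation

**Lemma 1.** *If $k$ is a $\mathbb Q$-algebra, then $A\to A\langle x_\alpha,dx_\alpha\rangle$ is a weak equivalence.*

*Proof.* Grade $T$ by *weight*, the number of adjoined symbols in a monomial. The differential preserves weight. The ideal $\mathfrak r$ is homogeneous, and it vanishes in weight $0$ because $A$ is a theory. Hence, as complexes,

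$$T/\mathfrak r=A\oplus\bigoplus_{n\ge1}(T/\mathfrak r)^{(n)},$$

where the superscript denotes weight.

Let $h$ be the derivation of $T$ of degree $+1$ given by

$$h(A)=0,\qquad h(fx_\alpha)=0,\qquad h(fy_\alpha)=fx_\alpha .$$

It is natural, so by (1) it descends to $T/\mathfrak r$. The derivation $dh+hd$ kills $A$ and fixes each symbol, so it is multiplication by $n$ in weight $n$. Thus $h/n$ contracts $(T/\mathfrak r)^{(n)}$ for every $n\geq 1$. ∎

This is the only place where the hypothesis on $k$ is used.

### 2.3. The axioms

**Lemma 2.** *A map of theories $p:X\to Y$ is an acyclic fibration if and only if the following holds for all $c$ and $n$. For every cycle $z\in X(c)_{n-1}$ and every $b\in Y(c)_n$ with $db=pz$, there is $x\in X(c)_n$ with $dx=z$ and $px=b$.*

*Proof.* An acyclic fibration is a surjection with acyclic kernel. Given one, choose $x'$ with $px'=b$. Then $z-dx'$ is a cycle in the kernel, so it equals $dx''$ with $px''=0$. Take $x=x'+x''$.

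Conversely, assume the condition. The case $z=0$ shows that cycles lift to cycles. For any $b$, we may therefore lift $db$ to a cycle $z$, and the condition then lifts $b$. So $p$ is surjective. The case $b=0$ shows that its kernel is acyclic. ∎

By Lemma 2 and the universal property in (a), every map $A\to A\langle x_\alpha\mid dx_\alpha=z_\alpha\rangle$ is a cofibration.

*Proof of Theorem A.* Limits and colimits exist by §2.1. Weak equivalences satisfy two-out-of-three. The three classes are closed under retracts, since isomorphisms, surjections and lifting properties are. It remains to factor an arbitrary map $u:A\to B$ in two ways and to check lifting.

*Acyclic cofibration followed by fibration.* Take a variable $x_b$ for every $c$, $n$ and $b\in B(c)_n$. Factor $u$ as

$$A\xrightarrow{\ j\ }A\langle x_b,dx_b\rangle\xrightarrow{\ p\ }B,\qquad p(x_b)=b.\tag{2}$$

The map $p$ is surjective. The map $j$ lifts against all fibrations, and it is a weak equivalence by Lemma 1.

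*Cofibration followed by acyclic fibration.* Put $A_0=A$ and $p_0=u$. Given $p_m:A_m\to B$, take all pairs $(z,b)$ as in Lemma 2 for $p_m$, and set

$$A_{m+1}=A_m\langle x_{z,b}\mid dx_{z,b}=z\rangle,\qquad p_{m+1}(x_{z,b})=b .$$

Let $A_\infty=\operatorname{colim}A_m$. The map $A\to A_\infty$ is a cofibration, since lifts can be chosen one stage at a time. Every cycle of $A_\infty$ comes from a cycle of some $A_m$, so every problem $(z,b)$ for $A_\infty\to B$ is solved in some $A_{m+1}$. By Lemma 2, $A_\infty\to B$ is an acyclic fibration.

Both factorizations are functorial, because a commutative square induces maps between the sets of variables.

*Lifting.* Cofibrations lift against acyclic fibrations by definition. Let $u$ be an acyclic cofibration, and factor it as in (2). By two-out-of-three, $p$ is an acyclic fibration. So there is a map $s$ with $su=j$ and $ps=1$. This exhibits $u$ as a retract of $j$, and hence $u$ lifts against all fibrations. ∎

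## 3. The cone

In §§3–4, formulas stand for composites in which tensor factors are moved into place by the symmetry of chain complexes. The resulting Koszul signs are left implicit.

### 3.1. Definitions

We index operations by finite sets, which may be empty. Tensor products of operads are taken aritywise.

Let $\operatorname{Ord}(I)$ be the set of linear orders on $I$. Given $\sigma\in\operatorname{Ord}(I)$ and $\tau_i\in\operatorname{Ord}(J_i)$ for $i\in I$, let $\sigma(\tau_i)$ be the lexicographic order on $J=\bigsqcup_iJ_i$. This defines the associative operad $\mathsf{As}(I)=k[\operatorname{Ord}(I)]$. On a dg algebra $A$, the order $\sigma$ acts by the map $\mu_\sigma:A^{\otimes I}\to A$ that multiplies in that order.

The operad $\mathcal O_{\mathbf C}$ has the objects of $\mathbf C$ as colors. Its operations from $(c_i)_{i\in I}$ to $t$ form the free $k$-module on classes $[\sigma;f_i]$, where $\sigma\in\operatorname{Ord}(I)$ and $f_i:c_i\to t$. The equivalence relation is generated by interchanging two $\sigma$-adjacent indices whose morphisms are orthogonal. The composite of $[\sigma;f_i]$ with the operations $[\tau_i;(g_j)_{j\in J_i}]$ is $[\sigma(\tau_i);f_ig_j]$.

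For a set $S$, let $K(S)$ be the normalized chain complex of the category with object set $S$ and exactly one arrow between any two objects. It is spanned by the simplices $[s_0,\dots,s_m]$ with $s_i\in S$. Those with two equal adjacent entries are zero, and the others form a basis. The augmentation $\varepsilon$ sends vertices to $1$ and higher simplices to $0$. We also write $\varepsilon$ for its tensor powers.

The Barratt–Eccles operad is $\mathcal E(I)=K(\operatorname{Ord}(I))$. Its composition $e\otimes\bigotimes_i e_i\mapsto e(e_i)$ is the shuffle map followed by lexicographic composition of vertices. Every term of a shuffle product starts at the tuple of first vertices. This gives the only property of the composition that we need:

> **(F)** If simplices $e$ and $e_i$ start at $\sigma$ and $\tau_i$, then $e(e_i)$ is a linear combination of simplices starting at $\sigma(\tau_i)$. If they are all vertices, it is that vertex.

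An *$\mathcal E$-coalgebra* is a complex $W$ with chain maps $\Delta:\mathcal E(I)\otimes W\to W^{\otimes I}$. These must be equivariant for bijections of finite sets, be the identity when $|I|=1$, and satisfy

$$\Delta_{e(e_i)}=\Big(\bigotimes_i\Delta_{e_i}\Big)\circ\Delta_e,\qquad\text{where }\Delta_e=\Delta(e\otimes-).\tag{3}$$

### 3.2. Unique fillers

Let $v\in S$ and $\sigma\in\operatorname{Ord}(I)$. Define $P_{\sigma,v}\subseteq K(S)^{\otimes I}$ to be the span of the tensors which, read in the order $\sigma$, have the form

$$[v]\otimes\cdots\otimes[v]\otimes[v,s_1,\dots,s_m]\otimes(\text{any remaining factors}),\qquad m\ge1.\tag{4}$$

There may be no initial factors $[v]$. If $I$ is empty, then $P_{\sigma,v}=0$.

**Lemma 3.** *Every cycle $z\in K(S)^{\otimes I}$ with $\varepsilon z=0$ is the boundary of exactly one element of $P_{\sigma,v}$.*

*Proof.* On $K(S)$, define the cone $\kappa[s_0,\dots,s_m]=[v,s_0,\dots,s_m]$ and the chain map $\rho=[v]\,\varepsilon$. Then $d\kappa+\kappa d=1-\rho$. Order the $n=|I|$ tensor factors by $\sigma$, and put

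$$H=\sum_{r=1}^n\rho^{\otimes(r-1)}\otimes\kappa\otimes1^{\otimes(n-r)} .$$

Telescoping gives $dH+Hd=1-\rho^{\otimes n}$. The image of $H$ lies in $P_{\sigma,v}$, and $z=dHz$. This proves existence.

The map $\kappa$ kills simplices starting at $v$, and $\rho$ kills simplices of positive degree. So both $H$ and $\rho^{\otimes n}$ kill (4). Hence $q=Hdq$ for all $q\in P_{\sigma,v}$, which proves uniqueness. ∎

Induction on degree gives the following consequence.

> **(U)** Consider two chain maps into $K(S)^{\otimes I}$ from a nonnegatively graded complex with a homogeneous basis. Suppose that they agree in degree $0$, and that the two images of each basis element of positive degree lie in a common $P_{\sigma,v}$. Then the maps are equal.

**Proposition 4.** *The complex $K(S)$ is an $\mathcal E$-coalgebra, naturally in the set $S$.*

*Proof.* Let $b=e\otimes s$ be a basis element of $\mathcal E(I)\otimes K(S)$, where $e$ starts at $\sigma$ and $s$ starts at $v$. In degree $0$, put $\Delta b=[v]^{\otimes I}$. In positive degree, define $\Delta b$ recursively by

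$$\Delta b\in P_{\sigma,v},\qquad d\,\Delta b=\Delta(db).\tag{5}$$

Lemma 3 applies: $\Delta(db)$ is a cycle by induction, and it has augmentation zero because $\Delta$ preserves augmentations in degree $0$. So $\Delta$ is a chain map.

*Equivariance and unit.* The definition is invariant under relabeling $I$. When $|I|=1$, the identity map satisfies (5).

*Naturality.* Let $g:S\to S'$ be a map of sets. The chain maps $g^{\otimes I}\Delta$ and $\Delta(1\otimes g)$ agree in degree $0$. In positive degree, both send $b$ into $P_{\sigma,g(v)}$. They are equal by (U). Applying this to $\{v\}\subseteq S$, where $K(\{v\})=k$, gives

$$\Delta_e[v]=\varepsilon(e)\,[v]^{\otimes I}.\tag{6}$$

*Composition.* Both sides of (3) are chain maps

$$\mathcal E(I)\otimes\bigotimes_i\mathcal E(J_i)\otimes K(S)\longrightarrow K(S)^{\otimes J},$$

and they agree in degree $0$. Take a basis element $e\otimes\bigotimes_ie_i\otimes s$ of positive degree, with first vertices $\sigma$, $\tau_i$ and $v$. Put $\tau=\sigma(\tau_i)$. By (U), it suffices to show that both sides send this element into $P_{\tau,v}$.

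For the left side, this follows from (F) and (5).

For the right side, first suppose that $e\otimes s$ has degree $0$. Then some $e_i$ has positive degree, and the result is $0$ by (6).

Otherwise $\Delta_es$ is a combination of tensors (4). In such a tensor, let $i$ be the index of the factor $[v,s_1,\dots,s_m]$. By (6), each earlier factor $[v]$, of index $i'$, is sent to a multiple of $[v]^{\otimes J_{i'}}$. By (5), the factor of index $i$ is sent into $P_{\tau_i,v}$. Read in the lexicographic order $\tau$, the result is again a combination of tensors (4). ∎

## 4. Proof of Theorem B

**Step 1: convolution.** Let $W$ be an $\mathcal E$-coalgebra and $D$ a dg algebra. Then $\operatorname{Hom}(W,D)$ is an $\mathsf{As}\otimes\mathcal E$-algebra under the usual convolution operations

$$(\sigma\otimes e)(\varphi_i)=\mu_\sigma\circ\Big(\bigotimes_i\varphi_i\Big)\circ\Delta_e .$$

The unit and equivariance axioms hold because they hold for $\mu$ and $\Delta$. The composition axiom follows from associativity of $D$ and (3):

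$$\mu_\sigma\circ\bigotimes_i\Big(\mu_{\tau_i}\circ\bigotimes_{j\in J_i}\varphi_j\circ\Delta_{e_i}\Big)\circ\Delta_e
=\mu_{\sigma(\tau_i)}\circ\bigotimes_{j\in J}\varphi_j\circ\Delta_{e(e_i)} .$$

Precomposition with a coalgebra map and postcomposition with an algebra map are homomorphisms for this structure.

**Step 2: $R$ is a functor to $\mathsf{As}\otimes\mathcal E$-algebras.** For $x\in F(c)$, let $S_x$ be the set of arrows of $F(c)$ with target $x$. Since $F(c)$ is a groupoid, $F(c)\downarrow x$ has exactly one arrow between any two objects. Therefore

$$W_x:=N_*(F(c)\downarrow x)=K(S_x).$$

An arrow $g:x\to x'$ induces $g_*:W_x\to W_{x'}$. A morphism $f:c\to t$ induces $f^*:W_y\to W_{f^*y}$ for each $y\in F(t)$. Both come from maps of sets, so both are coalgebra maps by Proposition 4.

By the definition of an end, $R(c)$ consists of the families $\varphi\in\prod_x\operatorname{Hom}(W_x,A(c,x))$ such that

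$$A(1,g)\circ\varphi_x=\varphi_{x'}\circ g_*\qquad\text{for all }g:x\to x'.$$

By Step 1, both sides are homomorphisms of $\mathsf{As}\otimes\mathcal E$-algebras as functions of $\varphi$. So $R(c)$ is a subalgebra of the product.

For $f:c\to t$ and $y\in F(t)$, use the morphism $(f,1):(c,f^*y)\to(t,y)$ to define

$$(f\varphi)_y=A(f,1)\circ\varphi_{f^*y}\circ f^* .$$

This family lies in $R(t)$. Indeed, for $g:y\to y'$ we have $(1,g)(f,1)=(f,1)(1,f^*g)$, and so

$$A(1,g)\circ(f\varphi)_y=A(f,1)\circ\varphi_{f^*y'}\circ(f^*g)_*\circ f^*=(f\varphi)_{y'}\circ g_* .$$

The map $\varphi\mapsto f\varphi$ is a homomorphism by Step 1. It is functorial in $f$, because $F$ and $A$ are functors and $(f',1)(f,1)=(f'f,1)$.

**Step 3: the colored action.** For $f_i:c_i\to t$ and $\varphi_i\in R(c_i)$, define

$$([\sigma;f_i]\otimes e)(\varphi_i)=(\sigma\otimes e)(f_i\varphi_i)\in R(t).\tag{7}$$

The $y$-component of this element is

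$$\Big(\mu_\sigma\circ\bigotimes_iA(f_i,1)\Big)\circ\bigotimes_i\big((\varphi_i)_{f_i^*y}\circ f_i^*\big)\circ\Delta_e .$$

Only the first bracket involves $\sigma$. If $f_i\perp f_{i'}$, then $(f_i,1)\perp(f_{i'},1)$. Since $A$ is a theory, that bracket is unchanged when two such adjacent indices are interchanged. So (7) is well defined.

The unit and equivariance axioms are inherited from $R(t)$. For the composition axiom, we use first that each $f_i$ acts by a homomorphism, and then that $R(t)$ is an algebra:

$$\begin{aligned}
(\sigma\otimes e)\Big(f_i\big((\tau_i\otimes e_i)(g_j\varphi_j)\big)\Big)
&=(\sigma\otimes e)\big((\tau_i\otimes e_i)(f_ig_j\varphi_j)\big)\\
&=\big(\sigma(\tau_i)\otimes e(e_i)\big)(f_ig_j\varphi_j).
\end{aligned}$$

Thus $R$ is an $\mathcal O_{\mathbf C}\otimes\mathcal E$-algebra. The construction involves no choices. By Step 1, a morphism $A\to A'$ induces a homomorphism by postcomposition. ∎

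*Remark.* Steps 1–3 use only that the coaction on $K(S)$ is natural in $S$. They therefore apply equally to the Berger–Fresse coaction, for which (7) is exactly the action written down in [BSW]. Brumfiel and Morgan show that the recursion in fact reproduces the Berger–Fresse formulas [BrM], but we do not need this.

## 5. Proof of Theorem C

This section is not needed for Theorems A and B.

**Sufficiency.** The case of $\mathbb Q$-algebras was proved in §2. Suppose instead that no morphism is orthogonal to itself. We only have to reprove Lemma 1, and we keep its notation.

Fix $t$. Call $g$ the *label* of the symbols $gx_\alpha$ and $gy_\alpha$, and let $V_g$ be the complex spanned by the symbols with label $g$. The map $h$ contracts $V_g$. The weight $n$ part of $T(t)$ is

$$\bigoplus_{g_1,\dots,g_n}A(t)\otimes V_{g_1}\otimes A(t)\otimes\cdots\otimes V_{g_n}\otimes A(t).$$

Choose a linear order on the morphisms with target $t$. On each summand with $n\ge1$, let $h'$ apply $h$, with the Koszul sign, to just one factor: the leftmost $V_{g_i}$ among those with least label. Then $dh'+h'd=1$ in positive weight. It remains to show that $h'$ preserves $\mathfrak r(t)$.

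That ideal is spanned by elements

$$u\,[f_1a_1,f_2a_2]\,u',$$

where $u,u',a_1,a_2$ are monomials and $f_1\perp f_2$. A label in $f_1a_1$ has the form $f_1g_1$, and a label in $f_2a_2$ has the form $f_2g_2$. These are orthogonal, and hence distinct.

Interchanging $f_1a_1$ and $f_2a_2$ therefore preserves the relative order of the symbols with any given label. So $h'$ acts on the same symbol in both terms of the commutator. By the Koszul rule, the result is zero or, up to an overall sign, the same expression with that symbol replaced by its image under $h$. This lies in $\mathfrak r(t)$.

Hence $h'$ contracts the positive weight part of $T(t)/\mathfrak r(t)$, as required.

**Necessity.** Suppose that $f:c\to t$ satisfies $f\perp f$ and that $k$ is not a $\mathbb Q$-algebra. Choose a prime $\ell$ with $k/\ell k\neq0$. Let $A$ be the constant theory $k/\ell k$, and consider

$$j:A\to B=A\langle x,dx\rangle,$$

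where $x$ has degree $0$ and object $c$. The map $j$ lifts against all fibrations, so it would be a weak equivalence if the model structure existed.

Put $\xi=fx\in B(t)$. Since $f\perp f$, the elements $\xi$ and $d\xi$ commute. Hence

$$d(\xi^\ell)=\ell\,\xi^{\ell-1}d\xi=0 .$$

Map $B$ to the constant theory $(k/\ell k)[X]$, with zero differential, by $x\mapsto X$. The homology class of $\xi^\ell$ maps to the nonconstant polynomial $X^\ell$, so it does not come from $A(t)$. Thus $j$ is not a weak equivalence, and the model structure does not exist. ∎
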